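# Reliability Functions of Continuous-Time Quantum Optical Channels at All Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reliability function, at every rate, of two continuous-time optical channels whose receiver may perform any quantum measurement. The first is the quantum Poisson channel, which contains the classical Poisson channel as its commutative case. The second is coherent-state signaling in thermal noise with unlimited bandwidth. For both, the random coding exponent is optimal, including below the critical rate. To our knowledge, these are the first channels with noncommuting mixed outputs whose reliability function is known at all rates. The converse rests on a one-shot inequality showing that pairwise errors add up. We prove it by splitting the output into many parts and truncating the Gram operator of the code at a level that decreases from part to part.

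## I. Introduction

This paper asks how fast the error probability of an optical link can decay with the transmission time. When the receiver counts photons, the link is the continuous-time Poisson channel. Its capacity is due to Kabanov [1] and Davis [2], and its second-order coding rate to Sakai, Tan, and Kovačević [3]. Wyner [4] found its optimal error exponent, or *reliability function*, at every rate (see also [5]). The infinite-bandwidth Gaussian channel is one of the few other channels with such a complete answer [6, Ch. 8].

These results fix the detector. If all measurements are allowed, the output is a quantum state and less is known. Burnashev and Holevo [7] and Holevo [8] formulated the quantum random coding exponent, and Holevo, Sohma, and Hirota [9] studied constrained inputs and Gaussian states. For finite discrete-time channels, Li and Yang [10] and Renes [11] proved that this exponent is achievable. Dalai [12] proved the sphere-packing bound (see also [13]) and treated the zero-rate limit. Together, these works determine the reliability function above the critical rate. The range below it is raised as an open problem in [10].

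Classically, wideband channels can be solved in that range by the straight-line bound of Shannon, Gallager, and Berlekamp [14]. Its proof conditions on one part of the output and forms a list of likely messages. A quantum receiver may measure all parts jointly, so this step has no direct counterpart.

We close the gap for two basic wideband models of light: weak incoherent light, described by Tsang's Poisson states [15], and laser light in thermal background. For example, with $A$ received signal photons per second and $N$ noise photons per mode, the best exponent of any receiver is exactly
$$2A\big(\sqrt{N+1}-\sqrt N\big)^2-R\qquad\text{for } 0<R\le A\big(\sqrt{N+1}-\sqrt N\big)^2 .$$

The main work is in the converse. Both channels split into any number of identical weaker channels, and for such outputs we prove a lower bound of union type on the error probability. It holds in every dimension and forms no list. The achievability part reduces to the discrete-time theorem of [10], [11] by discretization, as in [4].

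Section II defines the channels and states Theorems 2 and 3. Section III proves them, with the one-shot converse in Section III-C. Section IV discusses the method and its scope, and the appendices prove the lemmas.

## II. Continuous-Time Quantum Channels and Their Reliability Functions

Logarithms are natural. The output may have both a classical and a quantum part. A *state* is therefore a measurable family $\varphi=(\varphi(y))_{y\in\mathcal Y}$ of positive trace-class operators, indexed by a $\sigma$-finite measure space, with
$$\operatorname{Tr}\varphi:=\int\operatorname{tr}\varphi(y)\,dy=1 .$$
A *decoder* is a measurable family of operators $B_m(y)\ge0$ with $\sum_{m=1}^MB_m(y)=I$. The minimum average error probability of $M$ states is
$$\varepsilon(\varphi_1,\dots,\varphi_M):=\inf_B\frac1M\sum_{m=1}^M\operatorname{Tr}\varphi_m(I-B_m).$$

**The quantum Poisson channel.** Fix a compact set $\mathcal G$ of positive semidefinite $d\times d$ matrices, a continuous cost $\chi:\mathcal G\to\mathbb R$, and a budget $\beta>\min\chi$. An input is a measurable waveform $\Gamma:[0,T]\to\mathcal G$ with
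$$\frac1T\int_0^T\chi(\Gamma(t))\,dt\le\beta .$$
The classical part of the output is a list $y=(t_1<\dots<t_k)$ of arrival times, $k\ge0$. It carries Lebesgue measure, with unit mass on the empty list. The output state is
$$\varphi_\Gamma(y):=e^{-\int_0^T\operatorname{tr}\Gamma(t)\,dt}\;\Gamma(t_1)\otimes\dots\otimes\Gamma(t_k).\tag{1}$$
Thus photons arrive at rate $\operatorname{tr}\Gamma(t)$, and each has a polarization or spatial state proportional to $\Gamma(t)$. Background light is included in $\Gamma$. This is the time-varying form of the Poisson states of [15].

**The thermal-noise channel.** Fix $A,N>0$ and put $v:=N/(N+1)$. A code may use any finite number $n$ of modes. An input is a vector $\alpha\in\mathbb C^n$ with $\|\alpha\|^2\le AT$. The output is the displaced thermal state
$$\tau_\alpha:=\int_{\mathbb C^n}|\alpha+\zeta\rangle\langle\alpha+\zeta|\,\frac{e^{-\|\zeta\|^2/N}}{(\pi N)^n}\,d\zeta,\tag{2}$$
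where $|\cdot\rangle$ denotes a coherent state. In one mode, $\tau_0=(1-v)\sum_{k\ge0}v^k|k\rangle\langle k|$ in the photon-number basis.

**Definition 1.** For either channel and $R>0$, let $\varepsilon^*(T,R)$ be the infimum of the error probability over all codes with $\lceil e^{RT}\rceil$ inputs of duration $T$. The *reliability function* is
$$E(R):=\lim_{T\to\infty}-\frac1T\log\varepsilon^*(T,R),$$
provided that the limit exists.

The classical Poisson channel of [1]–[4] is the case $d=1$, $\mathcal G=[\lambda_0,\lambda_0+A]$, and $\chi(\Gamma)=\Gamma-\lambda_0$.

**Theorem 1 ([4]).** *For the classical Poisson channel,*
$$E(R)=\max_{\substack{0\le p\le\min\{1,\beta/A\}\\0\le\rho\le1}}\Big\{\lambda_0+pA-\Big(p(\lambda_0+A)^{\frac1{1+\rho}}+(1-p)\lambda_0^{\frac1{1+\rho}}\Big)^{1+\rho}-\rho R\Big\}.$$

Let $\mathcal P$ be the set of probability measures $P$ on $\mathcal G$ with $\int\chi\,dP\le\beta$. The following two theorems are our main results.

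**Theorem 2.** *For every quantum Poisson channel and every $R>0$, the reliability function exists and*
$$E(R)=\max_{P\in\mathcal P}\ \max_{0\le\rho\le1}\{E_0(\rho,P)-\rho R\},$$
*where*
$$E_0(\rho,P):=\int\operatorname{tr}\Gamma\,dP(\Gamma)-\operatorname{tr}\Big(\int\Gamma^{\frac1{1+\rho}}\,dP(\Gamma)\Big)^{1+\rho}.\tag{3}$$

**Theorem 3.** *For the thermal-noise channel and every $R>0$, the reliability function exists and*
$$E(R)=\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\},$$
*where*
$$E_0(\rho):=A(1+\rho)\,\kappa\Big(\frac1{1+\rho}\Big),\qquad\kappa(s):=(N+1)(1-v^s)(1-v^{1-s}).\tag{4}$$

Theorem 2 contains Theorem 1, because for $d=1$ the concavity of $\Gamma^{1/(1+\rho)}$ makes on–off inputs optimal.

In Theorem 3, the function $\kappa$ is concave and symmetric about $1/2$. Hence $E_0$ is concave, with
$$E_0'(0)=A\log(1+1/N),\qquad E_0'(1)=\tfrac12E_0(1)=R_{\mathrm c}:=A\big(\sqrt{N+1}-\sqrt N\big)^2 .$$
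So $E(R)=2R_{\mathrm c}-R$ for $R\le R_{\mathrm c}$. Homodyne detection gives the smaller low-rate exponent $A/(2N+1)-R$.

## III. Proofs of Theorems 2 and 3

### A. Notations for the Error-Exponent Analysis

For a self-adjoint operator $X$, let $X_+$ be its positive part and $\mathbf 1\{X>u\}$ its spectral projection. The trace, Hilbert–Schmidt, and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|_\infty$.

For positive multiples $\varphi,\psi$ of states, define the *overlap*
$$a(\varphi,\psi):=\int_0^\infty\operatorname{Tr}\big[\mathbf 1\{\varphi>u\}\,\mathbf 1\{\psi>u\}\big]du=\int\sum_{i,j}\min\{\lambda_i,\lambda'_j\}\,|\langle e_i|e'_j\rangle|^2\,dy.\tag{5}$$
Here $(\lambda_i,e_i)$ and $(\lambda'_j,e'_j)$ are the eigenpairs of $\varphi(y)$ and $\psi(y)$. This is the testing error of the Nussbaum–Szkoła distributions [16]. It is at most $\min\{\operatorname{Tr}\varphi,\operatorname{Tr}\psi\}$. The next lemma is a form of the standard lower bound on it (cf. [14], [16]).

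**Lemma 1.** *Let $\omega,\sigma$ be states for which $\mu(s):=\log\operatorname{Tr}\omega^s\sigma^{1-s}$ is finite on $(0,1)$. For $0<s<1$ and real $\theta$,*
$$\log a(\omega,e^\theta\sigma)\ge\mu(s)+(1-s)\theta-|\mu'(s)-\theta|-\sqrt{\mu''(s)} .$$

*Proof:* See Appendix A.

### B. Splitting of the Channels

Fix a code with output states $\varphi_1,\dots,\varphi_M$ and an integer $K\ge1$. We define weaker signals $\omega_m$, a reference state $\sigma$, and exponents $\delta_m$, $\delta_{ml}$.

For the Poisson channel, choose a constant matrix $\Sigma\ge0$ and put $\omega_m:=\varphi_{\Gamma_m/K}$ and $\sigma:=\varphi_{\Sigma/K}$. With
$$d_s(\Gamma,\Sigma):=s\operatorname{tr}\Gamma+(1-s)\operatorname{tr}\Sigma-\operatorname{tr}\Gamma^s\Sigma^{1-s},$$
put
$$\delta_m(s):=\frac1T\int_0^Td_s(\Gamma_m(t),\Sigma)\,dt,\qquad\delta_{ml}(s):=\frac1T\int_0^Td_s(\Gamma_m(t),\Gamma_l(t))\,dt .$$

For the thermal-noise channel, put $\omega_m:=\tau_{\alpha_m/\sqrt K}$, $\sigma:=\tau_0$, and
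$$\delta_m(s):=\frac{\kappa(s)\|\alpha_m\|^2}{T},\qquad\delta_{ml}(s):=\frac{\kappa(s)\|\alpha_m-\alpha_l\|^2}{T} .$$

**Lemma 2.** *For both channels,*
$$\varepsilon(\varphi_1,\dots,\varphi_M)\ge\varepsilon(\omega_1^{\otimes K},\dots,\omega_M^{\otimes K}).$$
*Moreover, for $0<s<1$,*
$$\log\operatorname{Tr}\omega_m^s\sigma^{1-s}=-\frac TK\,\delta_m(s),\qquad\log\operatorname{Tr}\omega_m^s\omega_l^{1-s}=-\frac TK\,\delta_{ml}(s).$$

*Proof:* See Appendix B.

### C. A One-Shot Converse

Let $P_1,\dots,P_M$ be finite-rank projections. Their *Gram operator* $G$ acts on $\bigoplus_m\operatorname{ran}P_m$ and has blocks $G_{ml}=P_mP_l$. It has the same nonzero eigenvalues as $\sum_mP_m$.

**Lemma 3.** *Let $B_m\ge0$ with $\sum_mB_m=I$, and put $e:=\sum_m\operatorname{tr}P_m(I-B_m)$. Then*
$$\operatorname{tr}(G-2I)_+\le4e,\qquad\|\min\{G,2\}-I\|_2^2\le12e .$$

*Proof:* See Appendix C.

**Theorem 4.** *Let $\omega_1,\dots,\omega_M,\sigma$ be states, and let $\Theta,w>0$ satisfy $a(\omega_m,\Theta\sigma)\ge w$ for all $m$. Put $g:=\Theta/w$ and $\varepsilon:=\varepsilon(\omega_1^{\otimes K},\dots,\omega_M^{\otimes K})$. Then*
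$$\varepsilon\ge\frac{w^K}{4}\Big(1-\frac{2g^K}{M}\Big).\tag{6}$$
*Suppose also that $M\le2g^K$ and $0<\nu\le w/g$. Let $\mathcal N$ be a set of ordered pairs $(m,l)$, $m\ne l$, each satisfying $a(\omega_m,\omega_l)\ge\nu$. Then*
$$\varepsilon\ge\frac{|\mathcal N|}{M}\cdot\frac{\nu^{K+1}}{64K^2}.\tag{7}$$

Inequality (6) is a sphere-packing bound. Inequality (7) is the new part: up to the factor $\nu/(64K^2)$, each pair in $\mathcal N$ contributes its own error $\nu^K$.

*Proof:* Note that $w\le1$ and $g\ge1$, so $\nu\le1$. For $z=(y,u)\in\mathcal Y\times(0,\infty)$, define the finite-rank projections
$$P_m(z):=\mathbf 1\{\omega_m(y)>u\},\qquad\Pi(z):=\mathbf 1\{\Theta\sigma(y)>u\}.$$
Then $\omega_m(y)=\int_0^\infty P_m(y,u)\,du$, and
$$\int\operatorname{tr}P_m=1,\quad\int\operatorname{tr}\Pi=\Theta,\quad\int\operatorname{tr}P_m\Pi\ge w,\quad\int\|P_mP_l\|_2^2=a(\omega_m,\omega_l).\tag{8}$$
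An integral without a differential is taken over all variables on which the integrand depends.

For $0\le j\le K$, let $G_j$ be the Gram operator of the projections
$$P_m^j:=P_m(z_1)\otimes\dots\otimes P_m(z_j),\qquad m=1,\dots,M .$$
In particular, $G_0$ is the $M\times M$ all-ones matrix. Define
$$L_j:=2g^{K-j},\quad C_j:=(G_j-L_jI)_+,\quad D_j:=G_j-C_j=\min\{G_j,L_j\},\quad W_j:=\int\operatorname{tr}C_j .$$

*1) The last stage.* Any decoder satisfies
$$\sum_m\operatorname{Tr}\omega_m^{\otimes K}(I-B_m)=\int\sum_m\operatorname{tr}P_m^K(I-B_m).$$
Apply Lemma 3 under the integral and take the infimum over decoders. Since $L_K=2$, this gives
$$W_K\le4M\varepsilon,\qquad\int\|D_K-I\|_2^2\le12M\varepsilon.\tag{9}$$

*2) Large eigenvalues persist.* Fix $z_1,\dots,z_j$. Put $S_j:=\sum_mP_m^j$ and $X:=\mathbf 1\{S_j>L_j\}$. Then
$$\begin{aligned}
\int\operatorname{tr}C_{j+1}\,dz_{j+1}
&\overset{\rm(a)}\ge\int\operatorname{tr}\big[(S_{j+1}-L_{j+1}I)\,(X\otimes\Pi(z_{j+1}))\big]\,dz_{j+1}\\
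&\overset{\rm(b)}\ge w\operatorname{tr}S_jX-L_{j+1}\Theta\operatorname{tr}X\\
&\overset{\rm(c)}=w\operatorname{tr}C_j,
\end{aligned}$$
where

- (a) holds because $G_{j+1}$ and $S_{j+1}$ have the same nonzero eigenvalues, and $X\otimes\Pi$ is a projection;
- (b) uses (8) and $\operatorname{tr}P_m^jX\ge0$; and
- (c) uses $L_{j+1}\Theta=wL_j$.

Hence $W_{j+1}\ge wW_j$. Together with (9), this yields
$$W_j\le4M\varepsilon\,w^{-(K-j)}\qquad(0\le j\le K).\tag{10}$$
Since $W_0\ge M-2g^K$, the case $j=0$ proves (6).

*3) The truncated operator is nearly multiplicative.* For an operator $X=(X_{ml})$ on $\bigoplus_m\operatorname{ran}P_m^j$, define $\Lambda(X)$ by
$$\Lambda(X)_{ml}:=X_{ml}\otimes P_m(z_{j+1})P_l(z_{j+1}).$$
This is the compression of $X\otimes I$ to $\bigoplus_m\operatorname{ran}P_m^{j+1}$. Therefore $0\le X\le LI$ implies $0\le\Lambda(X)\le LI$. Also $\Lambda(G_j)=G_{j+1}$, and (8) gives
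$$\int\operatorname{tr}\Lambda(X)\,dz_{j+1}=\operatorname{tr}X,\qquad\int\|\Lambda(X)_{ml}\|_2^2\,dz_{j+1}=a(\omega_m,\omega_l)\,\|X_{ml}\|_2^2.\tag{11}$$

The defect of the truncation has two expressions:
$$Q_j:=D_{j+1}-\Lambda(D_j)=\Lambda(C_j)-C_{j+1}.\tag{12}$$
The first is a difference of two operators between $0$ and $L_jI$, so $\|Q_j\|_\infty\le L_j$. The second gives $\int\|Q_j\|_1\le W_j+W_{j+1}$. Consequently,
$$\int\|Q_j\|_2^2\overset{\rm(a)}\le L_j(W_j+W_{j+1})\overset{\rm(b)}\le16M\varepsilon\,(g/w)^{K-j}\overset{\rm(c)}\le16M\varepsilon\,\nu^{-(K-j)},\tag{13}$$
where (a) uses $\|Q\|_2^2\le\|Q\|_\infty\|Q\|_1$, (b) uses (10) and $w\le1$, and (c) uses $\nu\le w/g$.

*4) The blocks indexed by $\mathcal N$.* Define
$$x_j:=\Big(\int\sum_{(m,l)\in\mathcal N}\|(D_j)_{ml}\|_2^2\Big)^{1/2}.$$
By (11)–(13) and the triangle inequality,
$$x_{j+1}\ge\sqrt\nu\,x_j-4\sqrt{M\varepsilon}\,\nu^{-(K-j)/2}.$$
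Multiply by $\nu^{(K-j-1)/2}$ and sum over $j=0,\dots,K-1$ to obtain
$$\nu^{K/2}x_0\le x_K+4K\sqrt{M\varepsilon/\nu}.$$

Since $M\le L_0$, we have $D_0=G_0$ and $x_0=\sqrt{|\mathcal N|}$. Since $\mathcal N$ contains no diagonal pair, (9) gives $x_K\le\sqrt{12M\varepsilon}$. Hence
$$\nu^{K/2}\sqrt{|\mathcal N|}\le8K\sqrt{M\varepsilon/\nu},$$
which is (7). ∎

### D. Proof of the Converse Parts

For the thermal-noise channel we may assume that $\|\alpha_m\|^2=AT$ for all $m$. Any unused energy can be placed in one extra mode, which the receiver is free to ignore.

The next lemma extracts a subcode on which the exponents of Section III-B are controlled.

**Lemma 4.** *Consider a sequence of codes with $T\to\infty$ and $M\to\infty$. Let $E_0$ be given by (4) for the thermal-noise channel, and by $E_0(\cdot,P)$ for a suitable $P\in\mathcal P$ for the Poisson channel. There are a subsequence and a continuous function $r:(0,1]\to[0,\infty)$ with the following property.*

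*Let $\rho\in(0,1]$, $s=1/(1+\rho)$, and $\eta>0$. There are $c>0$ and, for the Poisson channel, a matrix $\Sigma$ such that every sufficiently long code of the subsequence has a subcode of size $M'\ge cM$ in which:*

*(i) every message satisfies*
$$|\delta_m(s)-sE_0(\rho)|\le\eta,\qquad\Big|\delta_m'(s)-E_0(\rho)+\frac{r(\rho)}s\Big|\le\eta,\qquad|\delta_m''(s)|\le\frac1c;$$

*(ii) at least $cM'^2$ ordered pairs of distinct messages satisfy*
$$\delta_{ml}(\tfrac12)\le E_0(1)+\eta,\qquad|\delta_{ml}'(\tfrac12)|\le\eta,\qquad|\delta_{ml}''(\tfrac12)|\le\frac1c .$$

*Proof:* See Appendix D.

Put $\bar E:=\limsup_{T\to\infty}-T^{-1}\log\varepsilon^*(T,R)$. Choose codes of size $M=\lceil e^{RT}\rceil$, along a sequence $T\to\infty$, whose exponents tend to $\bar E$. Apply Lemma 4, and fix $\rho$, $\eta$, and $K$.

The error probability of the code is at least $c$ times that of the subcode. By Lemma 2, it is therefore at least $c\,\varepsilon$, where $\varepsilon$ is the error probability of the states $\omega_m^{\otimes K}$ of the subcode.

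Set
$$\log\Theta:=-\frac TK\Big(E_0(\rho)-\frac{r(\rho)}s\Big).$$
Apply Lemma 1 with $\theta=\log\Theta$, using Lemma 2 and part (i) of Lemma 4. The square-root term is $O(\sqrt T)$. For large $T$, the hypothesis of Theorem 4 thus holds with
$$\log w=-\frac TK\big(E_0(\rho)-\rho\,r(\rho)+3\eta\big),\qquad\log g=\frac TK\big(r(\rho)+3\eta\big).\tag{14}$$
Here we used $(1-s)/s=\rho$ and $1/s-\rho=1$. We distinguish two cases.

*1) When $R\le r(1)$.* Take $\rho=1$. Then $M'\le2e^{RT}\le2g^K$. Put
$$\nu:=\frac wg=\exp\Big(-\frac TK\big(E_0(1)+6\eta\big)\Big).$$
By Lemma 1 with $s=1/2$ and $\theta=0$, every pair in part (ii) of Lemma 4 has $a(\omega_m,\omega_l)\ge\nu$ for large $T$. Hence (7) gives
$$\varepsilon\ge\frac{c^2M\nu^{K+1}}{64K^2},\qquad\text{so}\qquad\bar E\le\Big(1+\frac1K\Big)\big(E_0(1)+6\eta\big)-R .$$
Letting $\eta\to0$ and $K\to\infty$ yields $\bar E\le E_0(1)-R$.

*2) When $R>r(1)$.* Let $\rho^*$ be the infimum of those $\rho\in(0,1]$ for which $r<R$ on $[\rho,1]$. By continuity, $\rho^*<1$.

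Take $\rho\in(\rho^*,1]$ and $\eta$ so small that $r(\rho)+3\eta<R$. Then $g^K/M'\to0$, and (6) gives $\varepsilon\ge w^K/8$ for large $T$. Letting $\eta\to0$ in (14), we get
$$\bar E\le E_0(\rho)-\rho\,r(\rho).$$
Now let $\rho\downarrow\rho^*$. If $\rho^*>0$, then $r(\rho^*)=R$, so $\bar E\le E_0(\rho^*)-\rho^*R$. If $\rho^*=0$, then $r\ge0$ gives $\bar E\le E_0(0)=0$.

In both cases $\bar E\le\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\}$. This proves the converse parts of Theorems 2 and 3. ∎

### E. Proof of the Achievability Parts

Let $x\mapsto V_x$ map a finite alphabet $\mathcal X$ to density matrices on a finite-dimensional space. For a distribution $P$ on $\mathcal X$ and $0<\rho\le1$, put $s=1/(1+\rho)$ and
$$F(\rho,P):=-\log\operatorname{tr}\Big(\sum_xP(x)V_x^s\Big)^{1/s}.$$

We use the following theorem of Li and Yang [10, Theorem 1] and Renes [11, Theorem 3.1]. For every $R'>0$, there are codes of length $n$, with at least $e^{nR'}$ messages, whose error probabilities $\varepsilon_n$ satisfy
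$$\liminf_{n\to\infty}-\frac1n\log\varepsilon_n\ge F(\rho,P)-\rho R'.\tag{15}$$
The theorem is stated there with a limit superior, but the proof in [11] supplies a code for every length.

**Lemma 5.** *If $P$ has rational entries and $\eta>0$, there is an integer $k$ such that (15) holds along the multiples of $k$, with a loss of at most $\eta$, for codes whose codewords all have type $P$.*

*Proof:* See Appendix E.

Suppose that a continuous-time channel can simulate one use of $V$ for every $\Delta$ seconds, and that words of type $P$ meet its input constraint. Apply Lemma 5 with $R'\downarrow R\Delta$ and $\eta\to0$, discarding surplus messages with the largest errors. This gives
$$\liminf_{T\to\infty}-\frac1T\log\varepsilon^*(T,R)\ge\frac{F(\rho,P)}\Delta-\rho R.\tag{16}$$
The value $\rho=0$ in the two theorems is trivial.

*1) The Poisson channel.* Since $\beta>\min\chi$, the finitely supported measures with rational weights are weakly dense in $\mathcal P$. As $E_0(\rho,\cdot)$ is weakly continuous, it suffices to treat such a measure $P$, supported on matrices $\Gamma_x$.

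Use waveforms that are constant on slots of length $\Delta$, and fill leftover time with a cheapest input. In each slot, the receiver keeps the photon if exactly one arrives and records an erasure otherwise. With $\gamma_x=\operatorname{tr}\Gamma_x$, this produces
$$V_x=\big(1-\Delta\gamma_xe^{-\Delta\gamma_x}\big)\oplus\Delta e^{-\Delta\gamma_x}\Gamma_x .$$
Expanding the two blocks gives
$$\operatorname{tr}\Big(\sum_xP(x)V_x^s\Big)^{1/s}=1-\Delta\sum_xP(x)\gamma_x+\Delta\operatorname{tr}\Big(\sum_xP(x)\Gamma_x^s\Big)^{1/s}+O(\Delta^2).$$
Hence $F(\rho,P)/\Delta\to E_0(\rho,P)$ as $\Delta\to0$. By (16), Theorem 2 follows.

*2) The thermal-noise channel.* Use amplitude $\alpha>0$ in a rational fraction $p$ of the modes and amplitude $0$ in the others. The energy constraint allows one mode for every $\Delta=p\alpha^2/A$ seconds.

Let $\Pi_J$ project one mode onto at most $J$ photons. The receiver applies the map
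$$\varphi\mapsto\Pi_J\varphi\Pi_J\oplus\operatorname{tr}(I-\Pi_J)\varphi .$$
Let $V_0$ and $V_1$ be the images of $\tau_0$ and $\tau_\alpha$. Since $V_0$ is positive definite, differentiating $F$ at $p=0$ gives
$$\lim_{p\to0}\frac{F(\rho,P)}\Delta=\frac A{s\alpha^2}\big(1-\operatorname{tr}V_1^sV_0^{1-s}\big).$$

As $J\to\infty$, the erasure term vanishes and $(\Pi_J\tau_\alpha\Pi_J)^s\to\tau_\alpha^s$ in operator norm. Since $\tau_0^{1-s}$ is trace class and commutes with $\Pi_J$, Lemma 2 gives
$$\operatorname{tr}V_1^sV_0^{1-s}\to\operatorname{tr}\tau_\alpha^s\tau_0^{1-s}=e^{-\kappa(s)\alpha^2}.$$
Finally, $A(1-e^{-\kappa(s)\alpha^2})/(s\alpha^2)\to A\kappa(s)/s=E_0(\rho)$ as $\alpha\to0$. By (16), Theorem 3 follows. ∎

## IV. Concluding Remarks

Wyner's conclusion that random coding is exponentially optimal at all rates remains true for noncommuting optical signals and arbitrary receivers.

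### A. Technical Contributions in the Converse Parts

Large pairwise overlaps do not by themselves force a proportionally large error, because they may be concentrated in a few large eigenvalues of the Gram operator. Truncating those eigenvalues removes this obstacle, but it could also destroy the individual blocks.

Identity (12) shows that the blocks survive when the truncation is done in many stages. One side of it controls the operator norm of the defect, and the other controls its trace norm. The two bounds cost only one of the $K$ stages. This replaces the list argument of [14].

The other ingredients have precedents:

- Step 2 of Theorem 4 is a sphere-packing argument based on [16], in the spirit of [12].
- Decompositions into spectral projections appear in the achievability proofs of [17], [18].
- Square roots of Gram matrices are a standard tool in quantum coding [19].
- The Ramsey argument in Appendix D follows Komlós [20]; see [21] for its use at rate zero.

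### B. Scope of the Achievability Parts and Open Problems

The achievability proofs combine [10], [11] with Wyner's discretization and the sparse signaling used for capacity per unit cost [22]. Type classes serve as letters, as in [10].

Theorem 3 concerns coherent-state inputs. Outputs of nonclassical or entangled inputs need not split as in Lemma 2, and we do not determine their optimal exponent. Both theorems also use unlimited bandwidth. At finite bandwidth the low-rate problem is not settled here.

## Appendix A: Proof of Lemma 1

Use the notation of (5) for $\omega$ and $\sigma$. On the triples $(y,i,j)$ with $\lambda_i\lambda'_j>0$, consider the probability measure with density
$$e^{-\mu(s)}\lambda_i^s(\lambda'_j)^{1-s}|\langle e_i|e'_j\rangle|^2 .$$
Under it, $\ell:=\log(\lambda_i/\lambda'_j)$ has mean $\mu'(s)$ and variance $\mu''(s)$. Moreover,
$$\min\{\lambda_i,e^\theta\lambda'_j\}\ge\lambda_i^s(\lambda'_j)^{1-s}e^{(1-s)\theta}e^{-|\ell-\theta|}.$$
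Hence $a(\omega,e^\theta\sigma)\ge e^{\mu(s)+(1-s)\theta}\,\mathbb E\,e^{-|\ell-\theta|}$. The lemma follows from Jensen's inequality and $\mathbb E|\ell-\theta|\le|\mu'(s)-\theta|+\sqrt{\mu''(s)}$. ∎

## Appendix B: Proof of Lemma 2

*Poisson channel.* Given $K$ independent outputs for the waveform $\Gamma/K$, merge their arrival times and order the tensor factors by time. A list $y$ of $k$ distinct times arises from $K^k$ assignments, each contributing $K^{-k}\varphi_\Gamma(y)$. The merged state is therefore $\varphi_\Gamma$, so every decoder for the $\varphi_m$ gives an equally good decoder for the $\omega_m^{\otimes K}$.

For two waveforms $\Gamma$ and $\Sigma$, summing (1) over $k$ gives
$$\operatorname{Tr}\varphi_\Gamma^s\varphi_\Sigma^{1-s}=e^{-\int(s\operatorname{tr}\Gamma+(1-s)\operatorname{tr}\Sigma)\,dt}\sum_{k\ge0}\frac1{k!}\Big(\int\operatorname{tr}\Gamma^s\Sigma^{1-s}dt\Big)^k=e^{-\int d_s(\Gamma,\Sigma)\,dt}.$$
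The two formulas follow because $d_s$ is homogeneous of degree one.

*Thermal-noise channel.* The Gaussian measure in (2) is unitarily invariant. A balanced $K$-port beam splitter therefore maps $\tau_{\alpha/\sqrt K}^{\otimes K}$ to $\tau_\alpha\otimes\tau_0^{\otimes(K-1)}$. This proves the first claim.

For the formulas it suffices to treat one mode. Write $\tau_\alpha^{[x]}$ for the state with $v$ replaced by $x$. Then
$$\tau_\alpha^s=\frac{(1-v)^s}{1-v^s}\,\tau_\alpha^{[v^s]} .$$
Using (2) and $|\langle\zeta|\zeta'\rangle|^2=e^{-|\zeta-\zeta'|^2}$, a Gaussian integral gives
$$\operatorname{tr}\tau_\alpha^{[x]}\tau_{\alpha'}^{[x']}=q\,e^{-q|\alpha-\alpha'|^2},\qquad q=\frac{(1-x)(1-x')}{1-xx'} .$$
For $x=v^s$ and $x'=v^{1-s}$ we have $q=\kappa(s)$, and the two scalar prefactors multiply to $1/q$. Thus $\operatorname{tr}\tau_\alpha^s\tau_{\alpha'}^{1-s}=e^{-\kappa(s)|\alpha-\alpha'|^2}$. ∎

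## Appendix C: Proof of Lemma 3

Let $\mathcal H$ be the underlying Hilbert space. Define $U:\bigoplus_m\operatorname{ran}P_m\to\mathcal H^{\oplus M}$ by the blocks $U_{lm}=B_l^{1/2}P_m$, and let $J$ be the inclusion between the same spaces. Then $U^*U=G$ and $J^*J=I$. Since $(1-\sqrt b)^2\le1-b$ on $[0,1]$,
$$\|U-J\|_2^2=\sum_m\Big(\operatorname{tr}P_m(I-B_m^{1/2})^2+\sum_{l\ne m}\operatorname{tr}P_mB_l\Big)\le2e .$$
On the other hand, $|\operatorname{tr}J^*U|\le\|U\|_1=\operatorname{tr}\sqrt G$. Expanding the square gives
$$\operatorname{tr}\big(\sqrt G-I\big)^2\le\|U-J\|_2^2\le2e .$$
The lemma now follows from two inequalities valid for $x\ge0$:
$$(x-2)_+\le2(\sqrt x-1)^2,\qquad(\min\{x,2\}-1)^2\le(1+\sqrt2)^2(\sqrt x-1)^2\le6(\sqrt x-1)^2 .\qquad∎$$

## Appendix D: Proof of Lemma 4

*Thermal-noise channel.* Keep the whole code and put $r(\rho):=A(\kappa(s)-s\kappa'(s))$. This is nonnegative because $\kappa$ is concave and $\kappa(0)=0$. Since $\delta_m=A\kappa$, part (i) is immediate.

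The average of $\|\alpha_m-\alpha_l\|^2$ over distinct pairs is at most $2ATM/(M-1)$. For any $\xi>0$ and large $M$, Markov's inequality shows that a fraction of the pairs bounded away from zero has $\|\alpha_m-\alpha_l\|^2\le(2+\xi)AT$. Part (ii) follows from $E_0(1)=2A\kappa(1/2)$, $\kappa'(1/2)=0$, and $\|\alpha_m-\alpha_l\|^2\le4AT$.

*Poisson channel, choice of $P$.* The *composition* of a waveform is the law of $\Gamma(t)$ for $t$ uniform on $[0,T]$. It belongs to the weakly compact metrizable set $\mathcal P$.

Pass to a subsequence along which the empirical distribution of the $M$ compositions converges weakly, and choose $P$ in the support of the limit. Every open neighborhood of $P$ then contains the compositions of a fraction of the codewords bounded away from zero. The subcode will consist of these codewords, for a sufficiently small neighborhood.

*Poisson channel, part (i).* Put $\Sigma:=(\int\Gamma^sdP)^{1/s}$ and
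$$h(s'):=\int d_{s'}(\Gamma,\Sigma)\,dP(\Gamma),\qquad r(\rho):=h(s)-s\,h'(s).$$
Since $\int\Gamma^sdP=\Sigma^s$, we have
$$h(s)=s\Big(\int\operatorname{tr}\Gamma\,dP-\operatorname{tr}\Sigma\Big)=sE_0(\rho,P),\qquad h'(s)=E_0(\rho,P)-\frac{r(\rho)}s .$$

The function $d_s(\Gamma,\Sigma)$ and its first two $s$-derivatives are jointly continuous in $(s,\Gamma,\Sigma)$ for $0<s<1$. Indeed, each $\lambda^s\log^k\lambda$ extends continuously to $\lambda=0$. Hence $r$ is continuous, and (i) holds on a small neighborhood of $P$.

In terms of the eigenpairs of $\Gamma$ and $\Sigma$,
$$d_s(\Gamma,\Sigma)=\sum_{i,j}\big(s\lambda_i+(1-s)\lambda'_j-\lambda_i^s(\lambda'_j)^{1-s}\big)|\langle e_i|e'_j\rangle|^2 .$$
So $h$ is concave and nonnegative on $(0,1)$. Its tangent at $s$ is therefore nonnegative at $0$, which says that $r\ge0$.

*Poisson channel, part (ii).* The bound on $\delta''_{ml}$ follows from compactness of $\mathcal G$. Consider Hermitian-matrix-valued functions on $[0,T]$ with inner product $\langle f,f'\rangle=T^{-1}\int\operatorname{tr}f(t)f'(t)\,dt$. Put
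$$f_m:=\Gamma_m^{1/2},\qquad b_m:=\Gamma_m^{1/2}\log\Gamma_m,\qquad\bar f:=\int\Gamma^{1/2}dP,\qquad\gamma:=\int\operatorname{tr}\Gamma\,dP .$$
These vectors have bounded norms, and the constants in $O(\cdot)$ below depend only on $\mathcal G$. We have $E_0(1,P)=\gamma-\|\bar f\|^2$ and
$$\begin{aligned}
\delta_{ml}(\tfrac12)&=\tfrac12\big(\|f_m\|^2+\|f_l\|^2\big)-\langle f_m,f_l\rangle,\\
\delta'_{ml}(\tfrac12)&=\|f_m\|^2-\|f_l\|^2-\langle b_m,f_l\rangle+\langle f_m,b_l\rangle.
\end{aligned}\tag{17}$$

Fix $0<\xi<1$. Shrink the neighborhood of $P$ so that every message of the subcode satisfies
$$\big|\|f_m\|^2-\gamma\big|\le\xi,\qquad\langle f_m,\bar f\rangle\ge\|\bar f\|^2-\xi .$$
Color each pair $m<l$ by the triple
$$\big(\langle f_m,f_l\rangle,\ \langle b_m,f_l\rangle,\ \langle f_m,b_l\rangle\big),$$
with each entry located in an interval of length $\xi$. Let $n=\lceil1/\xi\rceil$. By Ramsey's theorem there is $k_0$, independent of $T$, such that any $k_0$ messages contain a monochromatic set of size $2n+1$.

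Take such a set, and let $(x_1,x_2,x_3)$ be the triple of any one of its pairs. Let $m_0$ be its middle element. Let $u$ and $u'$ be the averages of $f_m$ over its first $n$ and its last $n$ elements. Each of $\|u\|^2$, $\|u'\|^2$, and $\langle u,u'\rangle$ equals $x_1+O(\xi)$. Hence $\|u-u'\|=O(\sqrt\xi)$, and
$$x_1\ge\|u\|^2-O(\xi)\ge2\langle u,\bar f\rangle-\|\bar f\|^2-O(\xi)\ge\|\bar f\|^2-O(\xi).$$
Also $x_2=\langle b_{m_0},u'\rangle+O(\xi)$ and $x_3=\langle u,b_{m_0}\rangle+O(\xi)$, so $|x_2-x_3|=O(\sqrt\xi)$.

By (17), the chosen pair satisfies the conditions in (ii), in both orders, once $\xi$ is small enough. Thus every set of $k_0$ messages contains such a pair. By double counting, these pairs make up at least a fraction $1/\binom{k_0}2$ of all pairs of the subcode. ∎

## Appendix E: Proof of Lemma 5

Choose $k$ so that $kP$ has integer entries. Regard the words of length $k$ and type $P$ as the letters of a new channel. The uniform distribution on these words is at most $(k+1)^{|\mathcal X|}P^{\otimes k}$.

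The map $X\mapsto\operatorname{tr}X^{1/s}$ is monotone on positive operators and multiplicative on tensor products, and $1/s\le2$. The function $F$ of the new channel, for uniform inputs, is therefore at least
$$kF(\rho,P)-2|\mathcal X|\log(k+1).$$
Apply (15) to the new channel at rate $kR'$. Every resulting codeword has type $P$, and the loss per original letter is at most $2|\mathcal X|\log(k+1)/k$. This is below $\eta$ for large $k$. ∎
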